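\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IO}{\mathbb{O}}
\newcommand{\IW}{\mathbb{W}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\II}{\mathcal{I}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
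\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}

\title[Super Ricci flows without a dimension bound]{Compactness theory of super Ricci flows without a dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamler showed that pointed super Ricci flows of a fixed dimension subconverge in the $\IF$-distance. We remove the assumption on the dimension. Every sequence of pointed, complete super Ricci flows, with no bound on dimension or curvature, subconverges in an observable distance to a metric flow whose distances may be infinite. We then determine exactly which families are precompact in the $\IF$-distance: those for which the variance of the conjugate heat kernels at time lag $\tau$ tends to zero as $\tau\to0$, in an averaged sense and uniformly over the family. On such families the two distances are uniformly equivalent. Both results rest on theorems about a class of metric flows that contains the $H$-concentrated ones and whose $\IF$-compact subsets we describe completely.
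\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction}
Let $(g_t)_{t\in I}$ be a smooth family of Riemannian metrics on a connected manifold $M$. We call it a super Ricci flow if
\[ \partial_t g_t+2\Ric_{g_t}\geq 0, \]
and we call it complete if every $g_t$ is complete. Bamler \cite[Theorems~1.2, 7.4]{Bam23} proved that every sequence of pointed, compact super Ricci flows of the same dimension $n$ subconverges in the $\IF$-distance to a \emph{metric flow}. The dimension enters his proof only through the $H_n$-concentration of the conjugate heat kernel measures, which says in particular that
\begin{equation}\label{eq_Hn}
 \Var(\nu_{x,t;s}):=\iint d_s^2\,d\nu_{x,t;s}\,d\nu_{x,t;s}\leq H_n(t-s),\qquad H_n:=\tfrac{(n-1)\pi^2}{2}+4 .
\end{equation}
In this paper we develop the theory without this estimate. We will:
\begin{enumerate}[label=\arabic*.]
\item Prove a compactness theorem for all pointed, complete super Ricci flows. It uses a weaker distance and allows infinite distances in the limit. Already the sequence $\IR^n$ forces both changes.
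\item Find a condition that is necessary and sufficient for precompactness in the $\IF$-distance itself.
\item Show that under this condition the two distances are uniformly equivalent, so that the first theorem contains Bamler's.
\end{enumerate}

\subsection{History}
Super Ricci flows go back to McCann and Topping \cite{MT}. The compactness theorems of Hamilton \cite{Ham} and Sturm \cite{Stu} require curvature bounds. Bamler's theorem, which builds on \cite{Bam20}, does not. More recently, Fang and Li \cite{FL} obtained Gromov--Hausdorff compactness of the spacetimes of closed Ricci flows. All of these results assume a bound on the dimension. To our knowledge, no compactness theorem without such a bound, and no characterization of $\IF$-precompactness, has been available for super Ricci flows.

For a single metric measure space the picture is well developed. Precompact sets in the Gromov--Prokhorov topology were characterized in \cite{GPW}; see \cite{GMS} for spaces with lower Ricci bounds and diverging dimension. Gromov \cite[Chapter $3\frac12$]{Gro} and Shioya \cite{Shi} compactified the space of all metric measure spaces by \emph{pyramids}, which record the laws of $1$-Lipschitz maps to $\ell^\infty_N$. Curvature bounds and heat flows are stable under the associated concentration topology \cite{FS,GV}, and Gigli, Suzuki and Vincini \cite{GSV} study the representation of pyramids by extended metric measure spaces. Our observable distance is a multi-time version of Gromov's construction, and for one time-slice we claim no novelty. The extended spaces that we obtain are of the type introduced in \cite{AES}. Convergence defined by sets of joint laws also occurs in graph limit theory \cite{HLS,BS}.

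The heat kernel estimates that we need are known in various degrees of generality \cite{BL,Wan,KP,HN14,HN18,Che,Bam20}. We include a proof that covers all complete flows. From \cite[Section~4]{Bam23} we borrow two ideas: the almost monotonicity of the mean distance, and the packing argument behind Lemma~\ref{Lem_packing}.

\subsection{Overview}
A pointed super Ricci flow $(M,(g_t)_{t\in(-T,0]},x_0)$ determines a metric flow pair over $(-T,0)$, with reference measures $\mu_t:=\nu_{x_0,0;t}$. Our starting point is that every $1$-Lipschitz function has variance at most $2(t-s)$ with respect to $\nu_{x,t;s}$, in any dimension. We call this property \emph{weak $2$-concentration}. It is discussed in Section~\ref{sec_prelim}, together with \emph{extended} metric flows, which obey Bamler's axioms but may have infinite distances.

In Section~\ref{sec_obs} we define the observable distance $d_{\IO}$. It compares the joint laws of Lipschitz functions of Brownian motion at finitely many times. In Section~\ref{sec_compact} we show that the space of weakly $H$-concentrated extended metric flow pairs is compact for this distance. As a special case we obtain:

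\begin{Theorem}[Theorems~\ref{Thm_smooth}, \ref{Thm_O_compact}]\label{Thm_A}
Let $(M_i,(g_{i,t})_{t\in(-T,0]},x_i)$, $T\in(0,\infty]$, be any sequence of pointed, complete super Ricci flows, of arbitrary dimensions. Then a subsequence converges with respect to $d_{\IO}$ to a weakly $2$-concentrated extended metric flow pair over $(-T,0)$.
\end{Theorem}

In Section~\ref{sec_F} we return to the $\IF$-distance. We call a family \emph{tight} if, outside a set of times of small measure, its time-slices can be uniformly approximated by finite sets (Definition~\ref{Def_tight}). The following result replaces the sufficient condition of \cite[Theorem~7.4]{Bam23} by an equivalence, and it applies to a larger class of flows.

\begin{Theorem}[Theorem~\ref{Thm_F}]\label{Thm_B}
Let $I$ be a bounded interval and $J\subset I$ finite. A family of weakly $H$-concentrated metric flow pairs with finite first moments is precompact in $(\IF^J_I,d^J_{\IF})$ if and only if it is tight. In this case $d_{\IO}$ and $d^J_{\IF}$ are uniformly equivalent on the family.
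\end{Theorem}

In Section~\ref{sec_pointed} we show that for pointed super Ricci flows tightness reduces to a single condition on the function
\[ \VV(s,t):=\int_M\Var(\nu_{x,t;s})\,d\mu_t(x). \]

\begin{Theorem}[Theorem~\ref{Thm_pointed}]\label{Thm_C}
Let $T<\infty$. A family $\FF$ of pointed, complete super Ricci flows over $(-T,0]$ is precompact in the $\IF$-distance if and only if
\begin{equation}\label{eq_criterion}
 \lim_{\tau\searrow0}\ \sup_{\FF}\int_{-T+\tau}^0\min\{1,\VV(t-\tau,t)\}\,dt=0 .
\end{equation}
For sequences in such a family, the convergence in Theorem~\ref{Thm_A} is $\IF$-convergence to a metric flow pair in the sense of \cite{Bam23}.
\end{Theorem}

In dimension $n$ the integrand is at most $H_n\tau$, so we recover Bamler's theorem. No bound on $\Var(\mu_t)$ is assumed in Theorem~\ref{Thm_C}. We derive one from (\ref{eq_criterion}), outside a small set of times, by an entropy argument (Proposition~\ref{Prop_diam}).

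\begin{Example}
Consider the constant Ricci flows on the flat tori $M_n=\prod_{k\leq n}\IR/a_k\mathbb Z$. Here $\VV(t-\tau,t)$ is comparable to $\sum_{k\leq n}\min\{\tau,a_k^2\}$, with universal constants. So $\{M_n\}$ is $\IF$-precompact if and only if $\sum a_k^2<\infty$. The results of \cite{Bam23} do not apply, since $M_n$ is not $H$-concentrated for any $H<4n$.
\end{Example}

Two limitations should be mentioned. If (\ref{eq_criterion}) fails, then the limit in Theorem~\ref{Thm_A} is only determined up to the relation $d_{\IO}=0$. Moreover, we do not know whether a uniform bound on $\Var(\mu_t)$ alone allows us to choose this limit to be a metric flow in the sense of \cite{Bam23}.

\section{Preliminaries}\label{sec_prelim}
Throughout, $I\subset\IR$ is a non-trivial interval, $J\subset I$ is finite and $H>0$. We write $|E|$ for Lebesgue outer measure. A metric measure space is a complete, separable metric space with a probability measure. For probability measures $\nu,\nu'$ we denote by $d_{W_1}(\nu,\nu')$ the Wasserstein distance and by $\KL(\nu\|\nu')$ the relative entropy. We set $\Var(\nu,\nu'):=\iint d^2\,d\nu\,d\nu'$, $\Var(\nu):=\Var(\nu,\nu)$ and
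\[ \var_\nu(f):=\int f^2d\nu-\Big(\int f\,d\nu\Big)^2,\quad \Ent_\nu(f):=\int f\log f\,d\nu-\int f\,d\nu\,\log\int f\,d\nu . \]
Lastly, $\Phi(x):=(4\pi)^{-1/2}\int_{-\infty}^xe^{-y^2/4}dy$.

\subsection{Extended metric flows}
\begin{Definition}\label{Def_flow}
An {\bf extended metric flow} $\XX$ over $I'\subset\IR$ consists of Polish spaces $\XX_t$, complete and lower semicontinuous metrics $d_t:\XX_t\times\XX_t\to[0,\infty]$, and probability measures $\nu_{x;s}$ on $\XX_s$ that are Borel in $x\in\XX_t$, for $s\leq t$ in $I'$. The operators $P_{s,t}f(x):=\int f\,d\nu_{x;s}$ are required to satisfy:
\begin{enumerate}[label=(\arabic*)]
\item $P_{t,t}=\mathrm{id}$ and $P_{r,t}=P_{s,t}P_{r,s}$ for $r\leq s\leq t$.
\item Let $s<t$ and $\Theta\geq0$. Let $f:\XX_s\to\IR$ be bounded and Borel, and $\Theta^{-1/2}$-Lipschitz if $\Theta>0$. Then $\Phi^{-1}(P_{s,t}\Phi(f))$ is $(t-s+\Theta)^{-1/2}$-Lipschitz.
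\end{enumerate}
An {\bf extended metric flow pair over $I$, fully defined over $J$,} is such a flow over a set $J\subset I'\subset I$ with $|I\setminus I'|=0$, together with probability measures $\mu_t$ of full support on $\XX_t$ such that $\mu_s=\int\nu_{x;s}\,d\mu_t(x)$ for $s\leq t$. If every $d_t$ is finite and induces the topology of $\XX_t$, then we drop the word ``extended''.
\end{Definition}

In the last case, a truncation argument shows that we recover \cite[Definitions~3.2, 5.1]{Bam23}. All pairs below are over $I$ and fully defined over $J$, and we denote them simply by $\XX$. Decorations on $\XX$ are inherited by the associated objects.

Apply Property~(2) to $\eps f$ with $\Theta=\eps^{-2}$ and let $\eps\to0$. We obtain that $P_{s,t}$ preserves the class of bounded, Borel, $1$-Lipschitz functions. So on a metric flow we have, for $x,x'\in\XX_t$,
\begin{equation}\label{eq_W1}
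 d_{W_1}(\nu_{x;s},\nu_{x';s})\leq d_t(x,x').
\end{equation}
The case $\Theta=0$ shows that for Borel sets $A\subset\XX_s$, $s<t$,
\begin{equation}\label{eq_harnack}
 \nu_{x;s}(A)\geq\tfrac12\quad\Longrightarrow\quad\nu_{x';s}(A)\geq\Phi\big({-d_t(x,x')/\sqrt{t-s}}\big).
\end{equation}

\begin{Definition}
$\XX$ is {\bf weakly $H$-concentrated} if for all $s\leq t$, $x\in\XX_t$ and all bounded, Borel, $1$-Lipschitz functions $f:\XX_s\to\IR$
\[ \var_{\nu_{x;s}}(f)\leq H(t-s). \]
\end{Definition}

In \cite{Bam23} a metric flow is called $H$-concentrated if $\Var(\nu_{x;s},\nu_{x';s})\leq d_t^2(x,x')+H(t-s)$. Since $\var_\nu(f)\leq\frac12\Var(\nu)$, such a flow is weakly $H$-concentrated.

\subsection{\texorpdfstring{The $\IF$-distance}{The F-distance}}
Let $\XX^1,\XX^2$ be metric flow pairs. Then $d^J_{\IF}(\XX^1,\XX^2)$ is the infimum of all $r>0$ for which there are:
\begin{itemize}
\item a measurable set $E\subset I\setminus J$ with $|E|\leq r^2$, outside of which both flows are defined,
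\item for each $t\in I\setminus E$, isometric embeddings of $\XX^1_t,\XX^2_t$ into a metric space $Z_t$ and a coupling $q_t$ of $\mu^1_t,\mu^2_t$,
\end{itemize}
such that for all $s\leq t$ in $I\setminus E$
\begin{equation}\label{eq_dF}
 \int d^{Z_s}_{W_1}(\nu^1_{x;s},\nu^2_{y;s})\,dq_t(x,y)\leq r .
\end{equation}
Let $\IF^J_I$ be the set of metric flow pairs up to isometry over a set of times of full measure that contains $J$. We will use that $(\IF_I^J,d^J_{\IF})$ is a complete metric space, with infinite distances allowed \cite[Theorems~5.13, 5.26]{Bam23}.

Set $D(t):=\iint d_t\,d\mu_t\,d\mu_t$. Let $\IW_I^J(H)\subset\IF_I^J$ be the set of classes that have a weakly $H$-concentrated representative with $D(t)<\infty$ for all $t$. We always work with such representatives. By (\ref{eq_W1}), their measures $\nu_{x;s}$ also have finite first moments.

\begin{Lemma}\label{Lem_closed}
$\IW^J_I(H)$ is closed in $\IF^J_I$.
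\end{Lemma}

\begin{proof}
Let $\XX^i\in\IW^J_I(H)$ with $d^J_{\IF}(\XX^i,\XX)<2^{-i}$, and let $E_i$ be the exceptional sets. Restrict $\XX$ to the complement of the null set $\limsup E_i$. Then $D(t)<\infty$, by (\ref{eq_dF}) for $s=t$. Let $f$ be $1$-Lipschitz on $\XX_s$ with $|f|\leq B$, and extend it to the spaces $Z_s$ with the same bounds. The map $\nu\mapsto\var_\nu(f)$ is $4B$-Lipschitz for $d_{W_1}$. So for large $i$
\[ \int\big(\var_{\nu_{x;s}}(f)-H(t-s)\big)_+\,d\mu_t(x)\leq4B\cdot2^{-i}. \]
The integrand is continuous and $\mu_t$ has full support, so the integrand vanishes.
\end{proof}

\subsection{Complete super Ricci flows as metric flows}
Let $(M^n,(g_t)_{t\in I})$ be a complete super Ricci flow and set $\square:=\partial_t-\triangle_{g_t}$. Let $K>0$ be the minimal heat kernel of $\square$, obtained from Dirichlet problems on an exhaustion of $M$ \cite[Chapter~24]{Chow}. Set $d\nu_{x,t;s}:=K(x,t;\cdot,s)\,dg_s$ and $d_t:=d_{g_t}$.

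\begin{Theorem}\label{Thm_smooth}
These data define a metric flow that is weakly $2$-concentrated and $H_n$-concentrated. Moreover, for $\tau=t-s>0$ and $\nu=\nu_{x,t;s}$:
\begin{enumerate}[label=(\alph*)]
\item If $f$ is bounded and $L$-Lipschitz, then $\int e^f d\nu\leq\exp\big(\int f\,d\nu+\tau L^2\big)$.
\item If $f$ is smooth, bounded and Lipschitz with $\inf f>0$, then
\[ \tau\frac{|\nabla P_{s,t}f|^2}{P_{s,t}f}(x)\leq\Ent_\nu(f)\leq\tau\int\frac{|\nabla f|^2}{f}\,d\nu . \]
\item $\KL(\nu_{x,t;s}\|\nu_{x',t;s})\leq d_t^2(x,x')/4\tau$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\gamma:[0,\ell]\to M$ be a minimizing $g_t$-geodesic from $x$ to $y\neq x$. Let $\phi,\psi$ be piecewise smooth with $\phi(0)=\psi(\ell)=0$ and $\phi(\ell)=\psi(0)=1$. Vary $\gamma$ by parallel fields multiplied by $\psi$ and $\phi$, and measure lengths at nearby times. This gives a smooth upper barrier for the distance at $(x,y,t)$. It has unit gradient in each variable and, with $\Ric=\Ric(\gamma',\gamma')$, it satisfies
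\begin{equation}\label{eq_second_var}
\begin{gathered}
 \partial_td\geq-\int_0^\ell\Ric,\qquad \triangle_yd\leq\int_0^\ell\big((n-1)\phi'^2-\phi^2\Ric\big),\\
 \triangle_xd\leq\int_0^\ell\big((n-1)\psi'^2-\psi^2\Ric\big).
\end{gathered}
\end{equation}

Fix $o\in M$ and $[a,b]\subset I$. The function $d_t(o,\cdot)$ is continuous and proper on $M\times[a,b]$, because on each compact $g_{t_0}$-ball the metrics $g_t$ converge to $g_{t_0}$ as $t\to t_0$. Taking $\phi(\sigma)=\min\{\sigma,1\}$, as in \cite[Lemma~8.3]{Per}, we get $\square d_t(o,\cdot)\geq-C$ wherever $d_t(o,\cdot)\geq1$. Here $C$ depends on $n$ and on the curvature on the compact set $\{d_t(o,\cdot)\leq1\}$. Compose $d_t(o,\cdot)$ with a smooth, non-decreasing, $1$-Lipschitz function that vanishes on $[0,1]$ and has slope $1$ on $[2,\infty)$. We obtain a proper function $\rho\geq0$ that has upper barriers with $|\nabla\rho|\leq1$ and $\square\rho\geq-C$, after adjusting $C$.

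\begin{Claim}\label{Cl_MP}
Let $w$ be continuous and bounded from above on $M\times[a,b]$, with $w(\cdot,a)\leq0$. Suppose that wherever $w>0$, it has a smooth lower barrier with $\square w\leq B|\nabla w|$, for a constant $B$. Then $w\leq0$.
\end{Claim}
\begin{proof}
Otherwise $w-\eps\big(\rho+(B+C+1)(t-a)\big)$ attains a positive maximum for small $\eps>0$. There the barrier satisfies $|\nabla w|\leq\eps$ and $\square w\geq(B+1)\eps$, a contradiction.
\end{proof}

So bounded solutions of the heat equation are unique, the $\nu_{x,t;s}$ are probability measures, and Property~(1) of Definition~\ref{Def_flow} holds. Bounded subsolutions satisfy $w_t\leq P_{s,t}w_s$, and bounded supersolutions satisfy the reverse inequality.

Let $f$ be smooth, bounded and $L$-Lipschitz, and set $u:=P_{s,t}f$. Bochner's formula gives $\square|\nabla u|^2\leq-2|\nabla^2u|^2$. Let $\eta=\zeta(\rho/R)$ for a non-increasing cutoff function $\zeta$ with $\zeta(0)=1$, and $R\geq1$. In the barrier sense
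\[ \square(\eta^2|\nabla u|^2)\leq(\square\eta^2+8|\nabla\eta|^2)|\nabla u|^2\leq C'R^{-1}|\nabla u|^2 . \]
Since $\square u^2=-2|\nabla u|^2$, the function $\eta^2|\nabla u|^2+C'R^{-1}u^2$ is a bounded subsolution. Letting $R\to\infty$ shows that $|\nabla u|\leq L$. All functions used below are therefore bounded. Non-smooth $f$ are handled by approximation: uniformly if $f$ is Lipschitz, and in $L^1(\nu_{x,t;s}+\nu_{x',t;s})$ if $f$ is only Borel.

The function $\exp(u+L^2(t-s))$ is a supersolution, which proves (a). Expanding (a) for $\eps f$ to second order gives weak $2$-concentration. If $\inf f>0$, then $\square(u\log u)=-|\nabla u|^2/u$ and $\square(|\nabla u|^2/u)\leq0$. So $u\log u+(t-s)|\nabla u|^2/u$ is a subsolution and $u\log u+(t-s)P_{s,t}(|\nabla f|^2/f)$ is a supersolution. This proves (b).

For (c), let $f\in C^\infty_c(M)$ and let $\gamma:[0,1]\to M$ be a minimizing $g_t$-geodesic from $x$ to $x'$. Set $\Psi(\alpha):=\alpha^{-1}\log P_{s,t}e^{\alpha f}(\gamma(\alpha))$ and $G:=\alpha^{-1}|\nabla\log P_{s,t}e^{\alpha f}|(\gamma(\alpha))$. By (b),
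\[ \Psi'\geq\tau G^2-d_t(x,x')\,G\geq-d_t^2(x,x')/4\tau . \]
As $\Psi(0+)=P_{s,t}f(x)$, we get $P_{s,t}f(x)-\log P_{s,t}e^f(x')\leq d_t^2(x,x')/4\tau$. The supremum of the left-hand side over $f$ is the relative entropy.

For Property~(2), the function $v:=\Phi^{-1}(P_{s,t}\Phi(f))$ satisfies $\square v=-\frac12v|\nabla v|^2$. Hence
\[ \square|\nabla v|^2\leq-|\nabla v|^4-v\langle\nabla v,\nabla|\nabla v|^2\rangle . \]
So Claim~\ref{Cl_MP} applies to $w=|\nabla v|^2-(t-s+\Theta)^{-1}$ if $\Theta>0$. The case $\Theta=0$ follows by approximation.

Lastly, take $\phi=\sin(\pi\sigma/2\ell)$ and $\psi=\cos(\pi\sigma/2\ell)$ in (\ref{eq_second_var}), as in \cite{Bam20}. This gives $(\partial_t-\triangle_x-\triangle_y)d^2\geq-H_n$. The same holds on the diagonal, where the left-hand side equals $-4n$. Now apply Claim~\ref{Cl_MP} on $M\times M$ to
\[ \iint\min\{d_s^2,A\}\,d\nu_{x,t;s}\,d\nu_{y,t;s}-d_t^2(x,y)-H_n(t-s) \]
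and let $A\to\infty$. This proves the $H_n$-concentration.
\end{proof}

\section{The observable distance}\label{sec_obs}
In this section we define $d_{\IO}$ and show that it is controlled by $d^J_{\IF}$.

\subsection{Observables}
Let $\XX$ be a weakly $H$-concentrated extended metric flow pair. Given $t_1<\ldots<t_k$, sample $X_{t_k}$ from $\mu_{t_k}$ and then successively $X_{t_j}$ from $\nu_{X_{t_{j+1}};t_j}$. By Property~(1) of Definition~\ref{Def_flow}, this defines consistent joint laws of $(X_{t_1},\ldots,X_{t_k})$ for all finite tuples of times.

Equip the cube $\IK_N:=[-N,N]^N$ with the maximum norm $\|\cdot\|$, and $\IK_N^k$ with the sum of these norms. The probability measures on $\IK_N^k$ form a compact metric space under $d_{W_1}$. We denote the Hausdorff distance in this space by $d_{\mathcal H}$.

\begin{Definition}
An {\bf $N$-observable} at time $t$ is a Borel, $1$-Lipschitz map $F:\XX_t\to\IK_N$. For $\bt=(t_1,\ldots,t_k)$ let $\OO_N(\bt)$ be the closure of the set of laws of
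\[ \big(F_1(X_{t_1}),\ldots,F_k(X_{t_k})\big), \]
where $F_j$ ranges over the $N$-observables at time $t_j$. Let $\lambda$ be the probability measure $c_0\big(e^{-|t|}dt+\sum_{u\in J}\delta_u\big)$ on $I$. The {\bf observable distance} is the pseudometric
\[ d_{\IO}(\XX^1,\XX^2):=\sum_{k,N\geq1}2^{-k-N}\int_{I^k}\min\big\{1,d_{\mathcal H}(\OO^1_N(\bt),\OO^2_N(\bt))\big\}\,d\lambda^k(\bt). \]
\end{Definition}

We will see in a moment that the integrand is measurable. If $F$ is an $N$-observable at time $s\leq t$, then $P_{s,t}F$ is an $N$-observable at time $t$. Weak concentration, applied to each component, gives
\begin{equation}\label{eq_transport}
 \IE\,\big\|F(X_s)-P_{s,t}F(X_t)\big\|\leq\sqrt{NH(t-s)} .
\end{equation}
For a probability measure $\pi$ on $\IK^k_N$ set $a_\pi(\bt):=\operatorname{dist}(\pi,\OO_N(\bt))$. By (\ref{eq_transport}), the function $a=a_\pi$ satisfies, with $c=\sqrt{NH}$,
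\begin{equation}\label{eq_monotone}
 a(\bt)\leq a(\bs)+c\sum_j\sqrt{t_j-s_j}\qquad\text{whenever $s_j\leq t_j$ for all $j$.}
\end{equation}

\begin{Lemma}\label{Lem_Helly}
Let $I'\subset I$ have full measure and let $Q\subset I'$ be dense.
\begin{enumerate}[label=(\alph*)]
\item A bounded function $a$ on $(I')^m$ that satisfies (\ref{eq_monotone}) is continuous at almost every point.
\item If $a^i$, $i\leq\infty$, are such functions with the same $c$, and $a^i\to a^\infty$ on $Q^m$, then $a^i\to a^\infty$ almost everywhere.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $a^-\leq a^+$ be the lower and upper semicontinuous envelopes of $a$ on $I^m$. By (\ref{eq_monotone}) we have $a^+(\bt+(h,\ldots,h))\leq a^-(\bt)+cm\sqrt h$ for $h>0$. Integrate over a compact box in the interior of $I^m$ and let $h\to0$. This gives $a^+=a^-$ almost everywhere, proving (a). For (b), let $\bt$ be an interior point at which $a^\infty$ is continuous. Apply (\ref{eq_monotone}) to $a^i$ and nearby tuples $\bq<\bt<\bq'$ in $Q^m$.
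\end{proof}

We will apply the lemma after fixing those coordinates of $\bt$ that lie in $J$. Note that
\[ d_{\mathcal H}(\OO^1_N(\bt),\OO^2_N(\bt))=\sup_\pi|a^1_\pi(\bt)-a^2_\pi(\bt)|, \]
where $\pi$ may be restricted to a countable dense set. So Assertion~(a) implies the measurability. Moreover, since $a_\pi$ is $1$-Lipschitz in $\pi$, Hausdorff convergence of the sets $\OO_N(\bt)$ is equivalent to convergence of $a_\pi(\bt)$ for each $\pi$ in this countable set.

\subsection{\texorpdfstring{Comparison with the $\IF$-distance}{Comparison with the F-distance}}
\begin{Proposition}\label{Prop_F_to_O}
If $\XX^1,\XX^2\in\IW^J_I(H)$ and $d^J_{\IF}(\XX^1,\XX^2)<r$, then $d_{\IO}(\XX^1,\XX^2)\leq6r+2c_0r^2$.
\end{Proposition}

\begin{proof}
Choose $E,Z_t,q_t$ as in (\ref{eq_dF}). We may assume that $Z_t$ is complete and separable. Let $s\leq t$ lie outside $E$ and let $q'$ be any coupling of $\mu^1_t,\mu^2_t$. Glue $q'$ and $q_t$ along $\XX^2_t$. Using (\ref{eq_W1}), and (\ref{eq_dF}) for the pairs of times $(s,t)$ and $(t,t)$, we get
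\[ \int d_{W_1}^{Z_s}(\nu^1_{x;s},\nu^2_{y;s})\,dq'(x,y)\leq\int d^{Z_t}\,dq'+2r . \]
Now let $t_1\geq\ldots\geq t_k$ lie outside $E$. Start with $q_{t_1}$ and couple each subsequent transition optimally, which can be done measurably \cite[Corollary~5.22]{Vil}. The resulting coupling of the two processes satisfies $\IE\,d^{Z_{t_j}}(X^1_{t_j},X^2_{t_j})\leq(2j-1)r$. Observables on either time-slice extend to $Z_{t_j}$, so $d_{\mathcal H}(\OO_N^1(\bt),\OO_N^2(\bt))\leq k^2r$. The tuples with an entry in $E$ have measure at most $kc_0r^2$. Now sum over $k$ and $N$.
\end{proof}

\section{Compactness in the observable distance}\label{sec_compact}
The main result of this section is:

\begin{Theorem}\label{Thm_O_compact}
Every sequence of weakly $H$-concentrated extended metric flow pairs $\XX^i$ has a subsequence that converges with respect to $d_{\IO}$ to a weakly $H$-concentrated extended metric flow pair $\XX^\infty$. The spaces $\XX_t^\infty$ can be chosen compact, with $\nu^\infty_{x;s}$ weakly continuous in $x$.
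\end{Theorem}

We will compactify the disjoint union of the flows $\XX^i$ by separable algebras of functions. These algebras must be compatible with uncountably many operators $P_{s,t}$. We can arrange this because, by weak concentration, $P_{s,t}$ is almost multiplicative when $t-s$ is small.

\begin{proof}
We may assume that all $\XX^i$ are defined over the same set $I'$. Choose a countable dense set $Q\subset I'$ that contains $J$ and all endpoints of $I$ that lie in $I'$. Pass to a subsequence such that for all $k,N$ and $\bq\in Q^k$ we have Hausdorff convergence $\OO^i_N(\bq)\to\OO^*_N(\bq)$.

Let $\SS_t:=\bigsqcup_i\XX^i_t$, with infinite distance between different $\XX^i_t$. This is a weakly $H$-concentrated extended metric flow. For each $\pi$ in a countable dense subset of $\OO^*_N(\bq)$, choose $N$-observables $F^i_j$ on $\XX^i_{q_j}$ whose joint laws converge to $\pi$. For fixed $j$ they define an $N$-observable on $\SS_{q_j}$. We call its components \emph{distinguished} functions. There are countably many of them in total.

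\begin{Claim}
There are separable, uniformly closed, unital algebras $A_t$ of bounded Borel functions on $\SS_t$, $t\in I'$, with the following properties. They contain the distinguished functions, the Lipschitz functions in $A_t$ are dense in $A_t$, and $P_{s,t}A_s\subset A_t$ for all $s\leq t$.
\end{Claim}

\begin{proof}
Let $(A^0_q)_{q\in Q}$ be the smallest family of unital algebras that contains the distinguished functions and satisfies $P_{q,q'}A^0_q\subset A^0_{q'}$. Each $A_q^0$ has countable dimension and consists of bounded Lipschitz functions. For $t\in I'\setminus Q$ set
\[ A^0_t:=\bigcup_{q\in Q,\,q<t}P_{q,t}A^0_q, \]
which is an increasing union of vector spaces. For every $t$ let $A_t$ be the uniform closure of $A^0_t$. The inclusions $P_{s,t}A_s\subset A_t$ follow from Property~(1) of Definition~\ref{Def_flow}.

It remains to show that $A_t$ is an algebra if $t\notin Q$. Let $f,h\in A^0_{q_0}$, $q_0<t$. For $q\in Q\cap(q_0,t)$ set $f_q:=P_{q_0,q}f$ and $h_q:=P_{q_0,q}h$. Weak concentration and the Cauchy--Schwarz inequality give, on all of $\SS_t$,
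\[ \big|P_{q,t}(f_qh_q)-P_{q_0,t}f\cdot P_{q_0,t}h\big|\leq H(t-q)\Lip(f)\Lip(h). \]
Since $P_{q,t}(f_qh_q)\in A^0_t$, letting $q\nearrow t$ shows that $P_{q_0,t}f\cdot P_{q_0,t}h\in A_t$.
\end{proof}

By the Gelfand--Naimark theorem, $A_t=C(\widehat\XX_t)$ for a compact metrizable space $\widehat\XX_t$. This identification respects the order and composition with continuous functions. Let $L_t\subset A_t$ consist of the functions that are $1$-Lipschitz on $\SS_t$. It is closed under maxima, minima, addition of constants and multiplication by numbers in $[-1,1]$. For $x,y\in\widehat\XX_t$ define
\[ d^\infty_t(x,y):=\sup_{f\in L_t}|f(x)-f(y)| . \]
This is a lower semicontinuous extended metric, because the multiples of elements of $L_t$ are dense in $A_t$. It is complete: a Cauchy sequence has a cluster point in $\widehat\XX_t$, and converges to it by lower semicontinuity. The positive unital maps $P_{s,t}:A_s\to A_t$ are represented by weakly continuous probability kernels $\nu^\infty_{x;s}$, which satisfy Property~(1).

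Pass to a further subsequence such that $\int f\,d\mu^i_q$ converges for all $q\in Q$ and $f\in A_q$. Every $t\in I'$ satisfies $t\leq q$ for some $q\in Q$, and $\int f\,d\mu^i_t=\int P_{t,q}f\,d\mu^i_q$. So
\[ \int f\,d\mu^\infty_t:=\lim_{i\to\infty}\int f\,d\mu^i_t,\qquad f\in A_t, \]
defines probability measures on $\widehat\XX_t$ with $\mu_s^\infty=\int\nu^\infty_{x;s}\,d\mu^\infty_t(x)$. Set $\XX^\infty_t:=\supp\mu^\infty_t$. If $f\in A_s$ is non-negative and vanishes on $\XX_s^\infty$, then $P_{s,t}f$ is non-negative with integral zero, so it vanishes on $\XX^\infty_t$. Thus $\nu^\infty_{x;s}$ is supported in $\XX^\infty_s$ for all $x\in\XX^\infty_t$.

\begin{Claim}\label{Cl_approx}
Let $f:\XX^\infty_t\to[-B,B]$ be Borel and $1$-Lipschitz, and let $\sigma$ be a finite measure on $\XX_t^\infty$. Then $f$ is a limit in $L^1(\sigma)$ of functions in $L_t$ with values in $[-B,B]$.
\end{Claim}

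\begin{proof}
By Lusin's theorem, $f$ is continuous on a compact set $Y$ of almost full measure. By the definition of $d_t^\infty$, we can approximate $f$ at any two given points by an element of $L_t$. Since $L_t$ is a lattice, the lattice version of the Stone--Weierstrass theorem shows that $f|_Y$ is a uniform limit of elements of $L_t$. Now truncate.
\end{proof}

For $f\in L_s$ the inequality $P_{s,t}(f^2)-(P_{s,t}f)^2\leq H(t-s)$ holds in $A_t$, hence on $\widehat\XX_t$. By Claim~\ref{Cl_approx} with $\sigma=\nu^\infty_{x;s}$, the flow $\XX^\infty$ is weakly $H$-concentrated. Next, suppose that $\Theta>0$ and $f\in\Theta^{-1/2}L_s$, or that $\Theta=0$ and $f\in A_s$. Then Property~(2) for $\SS$ gives
\[ (t-s+\Theta)^{1/2}\,\Phi^{-1}(P_{s,t}\Phi(f))\in L_t . \]
Property~(2) for $\XX^\infty$ follows by approximation in $L^1(\nu^\infty_{x;s}+\nu^\infty_{x';s})$. Here we use Claim~\ref{Cl_approx} if $\Theta>0$, and the density of continuous functions if $\Theta=0$.

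It remains to prove the convergence. For $q_1\leq\ldots\leq q_k$ in $Q$ and $f_j\in A_{q_j}$ we have, for all $i\leq\infty$,
\[ \IE\prod_jf_j(X^i_{q_j})=\int f_k\,P_{q_{k-1},q_k}\big(f_{k-1}\cdots P_{q_1,q_2}f_1\big)\,d\mu^i_{q_k}. \]
The integrand lies in $A_{q_k}$, so these expectations converge. Consequently, if $F_1,\ldots,F_k$ are $N$-observables with components in $L_{q_j}$, then their joint laws on $\XX^i$ converge to their joint law on $\XX^\infty$. Together with Claim~\ref{Cl_approx}, this gives $\OO^\infty_N(\bq)\subset\OO^*_N(\bq)$. Applied to the distinguished functions, it gives the reverse inclusion.

So $\OO^i_N(\bq)\to\OO^\infty_N(\bq)$ for all $\bq\in Q^k$. By Lemma~\ref{Lem_Helly}(b) and $J\subset Q$, we have $\OO^i_N(\bt)\to\OO^\infty_N(\bt)$ for $\lambda^k$-almost every $\bt$. The theorem follows by dominated convergence.
\end{proof}

\section{\texorpdfstring{Characterization of $\IF$-precompact families}{Characterization of F-precompact families}}\label{sec_F}
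\subsection{Statement of the main result}
In this section $I$ is bounded and all flows are metric flows.

\begin{Definition}\label{Def_tight}
A metric measure space $(X,d,\mu)$ is {\bf $(N,\eps)$-approximable} if there is a non-empty set $S\subset X$ with
\[ \#S\leq N,\qquad\diam S\leq N,\qquad\int d(\cdot,S)\,d\mu\leq\eps . \]
A family $\FF\subset\IW^J_I(H)$ is {\bf tight} if for every $\eps>0$ there is an integer $N$ with the following property. For each $\XX\in\FF$ there is a set $E\subset I\setminus J$ with $|E|\leq\eps$ such that $(\XX_t,d_t,\mu_t)$ is defined and $(N,\eps)$-approximable for all $t\in I\setminus E$.
\end{Definition}

\begin{Theorem}\label{Thm_F}
A family $\FF\subset\IW^J_I(H)$ is precompact in $(\IF^J_I,d^J_{\IF})$ if and only if it is tight. In this case $d_{\IO}$ and $d^J_{\IF}$ are uniformly equivalent on $\FF$, and every $d_{\IO}$-convergent sequence in $\FF$ converges in both distances to an element of $\IW^J_I(H)$.
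\end{Theorem}

Finite families are precompact. So the theorem also shows that $d_{\IO}$ separates the points of $\IW^J_I(H)$.

\subsection{Almost isometric observables}
Let $(X,d,\mu)$ be a metric measure space. For a $1$-Lipschitz map $F:X\to\IK_{N'}$ set
\[ D(F):=\iint\|F(x)-F(x')\|\,d\mu\,d\mu\leq D(X):=\iint d\,d\mu\,d\mu . \]
We call a Borel function $h:X\to[0,\infty)$ an {\bf error function} for $F$ if
\[ d(x,x')\leq\|F(x)-F(x')\|+h(x)+h(x')\qquad\text{for all }x,x'\in X . \]

\begin{Lemma}\label{Lem_chart}
Suppose that $X$ is $(N,\eps)$-approximable by a set $S$, where $\eps\leq1$.
\begin{enumerate}[label=(\alph*)]
\item There is a $1$-Lipschitz map $F:X\to\IK_N$ with error function $2d(\cdot,S)$. In particular, $D(X)-D(F)\leq4\eps$.
\item For any $N'$, every $1$-Lipschitz map $F:X\to\IK_{N'}$ with $D(X)-D(F)\leq\eps^3/(4N^4)$ has an error function $h$ with $\int h\,d\mu\leq7\eps$.
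\end{enumerate}
\end{Lemma}

\begin{proof}
The function $e(x,x'):=d(x,x')-\|F(x)-F(x')\|$ is non-negative and $2$-Lipschitz in each variable. For (a), take the components of $F$ to be the functions $\min\{d(\cdot,p),N\}$, $p\in S$, repeated if necessary. Then $e=0$ on $S\times S$.

For (b), partition $X$ into Voronoi cells of $S$. Call a cell large if its measure is at least $\beta:=\eps/(2N^2)$, and set
\[ \rho(x):=\min_{V\text{ large}}\frac1{\mu(V)}\int_Vd(x,\cdot)\,d\mu . \]
If $x$ lies in a large cell $V$, then $\rho(x)\leq d(x,S)+\mu(V)^{-1}\int_Vd(\cdot,S)\,d\mu$. For any other $x$ we use a cell of measure at least $1/N$ and obtain $\rho(x)\leq d(x,S)+N+N\eps$. The cells that are not large have total measure at most $N\beta$. Hence $\int\rho\,d\mu\leq2\eps+2N^2\beta=3\eps$.

Now average the inequality $e(x,x')\leq e(y,y')+2d(x,y)+2d(x',y')$ over $y\in V$, $y'\in V'$, where $V,V'$ realize $\rho(x),\rho(x')$. We get
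\[ e(x,x')\leq\beta^{-2}\big(D(X)-D(F)\big)+2\rho(x)+2\rho(x')\leq\eps+2\rho(x)+2\rho(x'). \]
So we can take $h:=2\rho+\eps/2$.
\end{proof}

The next lemma converts closeness of two-time laws into the bound (\ref{eq_dF}).

\begin{Lemma}\label{Lem_glue}
For all $N$ and $\eps>0$ there is an $\eta(N,\eps)>0$ such that the following holds. Let $\XX^1,\XX^2$ be metric flow pairs. For $t$ in a set $I_0$ let $F^i_t$ be $N$-observables on $\XX^i_t$ with error functions $h^i_t$ that satisfy $\int h^i_t\,d\mu^i_t\leq\eps$. Suppose that for all $s\leq t$ in $I_0$ the laws of
\[ \big(F^i_s(X^i_s),F^i_t(X^i_t)\big),\qquad i=1,2, \]
have $W_1$-distance at most $\eta$. Then there are spaces $Z_t$ and couplings $q_t$, $t\in I_0$, such that (\ref{eq_dF}) holds with $r=9\eps$ for all $s\leq t$ in $I_0$.
\end{Lemma}

\begin{proof}
For $x\in\XX^1_t$ and $y\in\XX^2_t$ set
\[ d^{Z_t}(x,y):=\inf_{x',y'}\Big(d^1_t(x,x')+h^1_t(x')+\|F^1_t(x')-F^2_t(y')\|+h^2_t(y')+d^2_t(y',y)\Big). \]
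This function is $1$-Lipschitz in each variable. Since $F^2_t$ is $1$-Lipschitz and $h^1_t$ is an error function, we also have $d^1_t(x_1,x_2)\leq d^{Z_t}(x_1,y)+d^{Z_t}(x_2,y)$, and likewise with the two flows exchanged. So we obtain a pseudometric on $\XX^1_t\sqcup\XX^2_t$. Let $Z_t$ be the associated metric space.

Any coupling of the images of two measures under $F^1_t,F^2_t$ lifts to a coupling of the measures themselves. So we can choose $q_t$ with $\int\|F^1_t(x)-F^2_t(y)\|\,dq_t\leq\eta$. Fix $s\leq t$ and set $\alpha^i_x:=(F^i_s)_*\nu^i_{x;s}$ for $x\in\XX^i_t$. Lifting couplings again, we get
\begin{equation}\label{eq_glue1}
 \int d^{Z_s}_{W_1}(\nu^1_{x;s},\nu^2_{y;s})\,dq_t\leq2\eps+\int d_{W_1}(\alpha^1_x,\alpha^2_y)\,dq_t .
\end{equation}

Choose a partition of unity $\theta_1,\ldots,\theta_m$ on $\IK_N$ by $\Lambda$-Lipschitz functions whose supports have diameter at most $\eps$. Here $m,\Lambda$ depend only on $N,\eps$. Set
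\[ p^i_a:=\int\theta_a(F^i_t)\,d\mu^i_t,\qquad\bar\alpha^i_a:=\frac1{p^i_a}\int\theta_a(F^i_t(x))\,\alpha^i_x\,d\mu^i_t(x), \]
where $\bar\alpha^i_a$ is an arbitrary probability measure if $p^i_a=0$. If $F^i_t(x),F^i_t(x')\in\supp\theta_a$, then (\ref{eq_W1}) gives $d_{W_1}(\alpha^i_x,\alpha^i_{x'})\leq\eps+h^i_t(x)+h^i_t(x')$. So by convexity
\begin{equation}\label{eq_glue2}
 \sum_a\int\theta_a(F^i_t(x))\,d_{W_1}(\alpha^i_x,\bar\alpha^i_a)\,d\mu^i_t(x)\leq3\eps .
\end{equation}
Let $\phi$ be $1$-Lipschitz on $\IK_N$ with $\phi(0)=0$. Test the two-time laws against $\phi(z)\theta_a(z')$ and $\theta_a(z')$. We obtain
\[ \Big|p^1_a\int\phi\,d\bar\alpha^1_a-p^2_a\int\phi\,d\bar\alpha^2_a\Big|\leq(1+N\Lambda)\eta,\qquad|p^1_a-p^2_a|\leq\Lambda\eta . \]
By Kantorovich--Rubinstein duality it follows that
\begin{equation}\label{eq_glue3}
 p^1_a\,d_{W_1}(\bar\alpha^1_a,\bar\alpha^2_a)\leq(1+2N\Lambda)\eta .
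\end{equation}

Now multiply the inequality
\[ d_{W_1}(\alpha^1_x,\alpha^2_y)\leq d_{W_1}(\alpha^1_x,\bar\alpha^1_a)+d_{W_1}(\bar\alpha^1_a,\bar\alpha^2_a)+d_{W_1}(\bar\alpha^2_a,\alpha^2_y) \]
by $\theta_a(F^1_t(x))$, sum over $a$ and integrate against $q_t$. In the last term we may replace $\theta_a(F^1_t(x))$ by $\theta_a(F^2_t(y))$, at a total cost of $2Nm\Lambda\eta$. By (\ref{eq_glue2}) and (\ref{eq_glue3}), the right-hand side of (\ref{eq_glue1}) is at most $8\eps+m(1+4N\Lambda)\eta$. So we can take $\eta:=\eps/(m(1+4N\Lambda))$.
\end{proof}

\begin{Proposition}\label{Prop_O_to_F}
Let $\FF$ be tight and $\eps\in(0,1]$. Then there is a $\gamma>0$ such that for all $\XX^1,\XX^2\in\FF$
\[ d_{\IO}(\XX^1,\XX^2)<\gamma\quad\Longrightarrow\quad d^J_{\IF}(\XX^1,\XX^2)\leq\max\{63\eps,\sqrt{5\eps}\}. \]
\end{Proposition}

\begin{proof}
Choose $N$ for $\eps$ according to Definition~\ref{Def_tight}. Set $\delta:=\eps^3/(4N^4)$ and choose $N'$ for $\delta/16$ in the same way. Let $\eta:=\eta(N',7\eps)$ be the constant from Lemma~\ref{Lem_glue}. In this proof, ``observable'' means $N'$-observable. Let $\bar D^i(t)\in[0,2N']$ be the supremum of $D(F)$ over all observables on $\XX^i_t$. By Lemma~\ref{Lem_chart}(a) there is a set $E_0\subset I\setminus J$ with $|E_0|\leq4\eps$ such that for $t\notin E_0$ and $i=1,2$
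\begin{equation}\label{eq_E0}
 \XX^i_t\text{ is $(N,\eps)$-approximable}\qquad\text{and}\qquad D^i(t)\leq\bar D^i(t)+\delta/4 .
\end{equation}

Let $k$ be a large integer, which we will determine later. Divide $I$ into consecutive intervals $I_1,\ldots,I_k$ of length $\tau:=|I|/k$ and set $\kappa:=\sqrt{3N'H\tau}$. By (\ref{eq_transport}), for any observable $F$ at time $u$ and $u\leq t\leq u+3\tau$,
\begin{equation}\label{eq_kappa}
\begin{gathered}
 \IE\|F(X^i_u)-P^i_{u,t}F(X^i_t)\|\leq\kappa,\qquad D(P^i_{u,t}F)\geq D(F)-2\kappa,\\
 \bar D^i(u)\leq\bar D^i(t)+2\kappa .
\end{gathered}
\end{equation}

If $\gamma$ is small, depending only on $k,N',H,I,J$, then there are times $t_j\in I_j\setminus J$ with the following property. The tuple $\bt$ formed by $t_1,\ldots,t_k$ and the elements of $J$ satisfies $d_{\mathcal H}(\OO^1_{N'}(\bt),\OO^2_{N'}(\bt))<\kappa$. Since $D(F)$ is a $2$-Lipschitz function of the law of $F$, we have $|\bar D^1(u)-\bar D^2(u)|\leq2\kappa$ for each entry $u$ of $\bt$. Choose observables $F^1_u$ with $D(F^1_u)\geq\bar D^1(u)-\kappa$. Then choose observables $F^2_u$ whose joint law is within $\kappa$ of the joint law of the $F^1_u$. It follows that
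\begin{equation}\label{eq_near_max}
 D(F^i_u)\geq\bar D^i(u)-5\kappa,\qquad i=1,2 .
\end{equation}

For $t\in J$ set $u(t):=t$. For $t\in I_j\setminus J$ with $1<j<k$ set $u(t):=t_{j-1}$. Define $G^i_t:=P^i_{u(t),t}F^i_{u(t)}$. By (\ref{eq_kappa}), for all such times $s\leq t$ the laws of $(G^i_s(X^i_s),G^i_t(X^i_t))$, $i=1,2$, are within $6\kappa$ of each other.

We now show that most of the maps $G^i_t$ are almost isometric. Set
\[ \Delta^i_j:=\bar D^i(t_{j+1})-\bar D^i(t_{j-1})+2\kappa\geq0 . \]
By (\ref{eq_kappa}) and (\ref{eq_near_max}) we have $\bar D^i(t)-D(G^i_t)\leq\Delta^i_j+7\kappa$ for $t\in I_j\setminus J$, and $\bar D^i(t)-D(G^i_t)\leq5\kappa$ for $t\in J$. Let $E_1$ be the union of $I_1$, $I_k$ and all $I_j$ with $\max_i\Delta^i_j>\delta/4$. Telescoping gives $\sum_j\Delta^i_j\leq4N'+2k\kappa$. Therefore
\[ |E_1|\leq2\tau+\frac8\delta\big(4N'\tau+2|I|\kappa\big). \]
Fix $k$ so large that this bound is at most $\eps$ and such that $6\kappa\leq\eta$ and $7\kappa\leq\delta/2$. This choice does not depend on $\XX^1,\XX^2$.

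Let $E\subset I\setminus J$ be a measurable set with $|E|\leq5\eps$ that contains $(E_0\cup E_1)\setminus J$. For $t\notin E$, (\ref{eq_E0}) gives $D^i(t)-D(G^i_t)\leq\delta$. By Lemma~\ref{Lem_chart}(b), $G^i_t$ has an error function of mean at most $7\eps$. So by Lemma~\ref{Lem_glue}, the bound (\ref{eq_dF}) holds outside $E$ with $r=63\eps$.
\end{proof}

\subsection{Proof of the main result}
For the necessity of tightness we need two more lemmas.

\begin{Lemma}\label{Lem_project}
Let $(X,d,\mu)$ be isometrically embedded in a metric space $Z$. Suppose that $S\subset Z$ satisfies $\#S\leq N$, $\diam S\leq N$ and $\int d(\cdot,S)\,d\mu\leq\eps\leq1$. Then $X$ is $(7N,3\eps)$-approximable.
\end{Lemma}

\begin{proof}
For $p\in S$ choose $p'\in X$ with $d(p,p')\leq d(p,X)+\eps$. Then $d(x,p')\leq2d(x,p)+\eps$ for all $x\in X$. Moreover $d(p,X)\leq\int d(p,\cdot)\,d\mu\leq N+\eps$, so $d(p,p')\leq3N$. The points $p'$ form the desired set.
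\end{proof}

\begin{Lemma}\label{Lem_single}
For every $\XX\in\IW^J_I(H)$ the family $\{\XX\}$ is tight.
\end{Lemma}

\begin{proof}
Since $D(t)<\infty$, each time-slice is $(N,\eps)$-approximable for $N\geq N(t,\eps)$. The issue is that $N(t,\eps)$ is not known to be measurable in $t$. Set
\[ \omega(s,t):=\int\Big(\iint d_s\,d\nu_{x;s}\,d\nu_{x;s}\Big)d\mu_t(x). \]
If $\XX_s$ is $(N,\eps)$-approximable, then Lemma~\ref{Lem_chart}(a) and weak concentration give $\omega(s,t)\leq\sqrt{2NH(t-s)}+4\eps$. So $\omega(s,t)\to0$ as $t\searrow s$, for each fixed $s$.

Fix $\eps\leq1$ and let $A_N$ be the set of times at which $\XX_t$ is $(N,\eps/6)$-approximable. The closures $\overline{A_N}$ increase and $|I\setminus\overline{A_N}|\to0$. All but countably many points of $\overline{A_N}$ are limits of strictly decreasing sequences in $A_N$. Let $s$ be such a point at which $\XX$ is defined. Choose $t\in A_N$, $t>s$, with $\omega(s,t)\leq\eps/6$, and let $S\subset\XX_t$ be an approximating set.

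Embed $\XX_s$ by $y\mapsto\delta_y$ into its $W_1$-space and set $S':=\{\nu_{p;s}:p\in S\}$. By (\ref{eq_W1}) we have $\diam S'\leq N$ and
\[ \int d_{W_1}(\delta_y,S')\,d\mu_s(y)\leq\omega(s,t)+\int d_t(\cdot,S)\,d\mu_t\leq\eps/3 . \]
By Lemma~\ref{Lem_project}, $\XX_s$ is $(7N,\eps)$-approximable. It remains to choose $N$ so large that $|I\setminus\overline{A_N}|\leq\eps$ and $J\subset A_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_F}]
Suppose that $\FF$ is tight. Propositions~\ref{Prop_F_to_O} and \ref{Prop_O_to_F} show that the two distances are uniformly equivalent on $\FF$. So a $d_{\IO}$-convergent sequence in $\FF$ is Cauchy for $d^J_{\IF}$. By completeness and Lemma~\ref{Lem_closed} it $\IF$-converges to an element of $\IW^J_I(H)$, which is also a $d_{\IO}$-limit by Proposition~\ref{Prop_F_to_O}. By Theorem~\ref{Thm_O_compact} every sequence has such a subsequence, so $\FF$ is precompact.

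Conversely, suppose that $\FF$ is precompact and let $\eps\leq1$. Choose a finite subset of $\FF$ such that each element of $\FF$ has distance less than $\eps/6$ from it. By Lemma~\ref{Lem_single} there is an $N$ such that each element of this subset has $(N,\eps/6)$-approximable time-slices outside a subset of $I\setminus J$ of measure at most $\eps/6$. Now use (\ref{eq_dF}) for $s=t$ and apply Lemma~\ref{Lem_project} in $Z_t$. It follows that each element of $\FF$ has $(7N,\eps)$-approximable time-slices outside a subset of $I\setminus J$ of measure at most $\eps/6+\eps^2/36\leq\eps$.
\end{proof}

\section{Pointed super Ricci flows}\label{sec_pointed}
\subsection{Statement of the main result}
Let $T<\infty$, $I=(-T,0)$ and $J=\emptyset$. By Theorem~\ref{Thm_smooth}, a pointed, complete super Ricci flow $(M,(g_t)_{t\in(-T,0]},x_0)$ defines an element of $\IW^J_I(2)$, with $\mu_t=\nu_{x_0,0;t}$. We define $\VV(s,t):=\int\Var(\nu_{x;s})\,d\mu_t(x)$ for any metric flow pair. For a family $\FF$ of pointed, complete super Ricci flows set
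\[ \Omega(\tau):=\sup_{\FF}\int_{-T+\tau}^0\min\{1,\VV(t-\tau,t)\}\,dt . \]

\begin{Theorem}\label{Thm_pointed}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\FF$ is precompact in the $\IF$-distance.
\item $\lim_{\tau\searrow0}\Omega(\tau)=0$.
\item $\liminf_{\tau\searrow0}\Omega(\tau)=0$.
\end{enumerate}
\end{Theorem}

Together with Theorem~\ref{Thm_F}, this implies Theorem~\ref{Thm_C}.

\subsection{Bounds on the time-slices}
The following lemma is an averaged form of \cite[Proposition~4.1]{Bam23}.

\begin{Lemma}\label{Lem_packing}
Let $\XX$ be a metric flow pair, $\tau=t-s>0$ and $\eps,R>0$. Suppose that there are points $o\in\XX_s$ and $p\in\XX_t$ such that
\[ \int d_s^2(o,\cdot)\,d\mu_s\leq R^2,\qquad\int d_t^2(p,\cdot)\,d\mu_t\leq R^2,\qquad\VV(s,t)\leq\eps^4/R^2 . \]
Then $\XX_s$ is $(N,8\eps)$-approximable, where $N=N(R,\eps,\tau)$ is non-increasing in $\tau$.
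\end{Lemma}

\begin{proof}
Set $\Lambda:=R^2/\eps$ and $U:=\{x\in\XX_t:d_t(p,x)\leq\Lambda,\ \Var(\nu_{x;s})\leq\eps^2\}$. Then $\mu_t(\XX_t\setminus U)\leq2\eps^2/R^2$. For $x\in U$ choose $z_x\in\XX_s$ with $\int d_s^2(z_x,\cdot)\,d\nu_{x;s}\leq\eps^2$. The ball $B(z_x,2\eps)$ has $\nu_{x;s}$-measure at least $\frac12$. By (\ref{eq_harnack}) it has $\nu_{p;s}$-measure at least $\beta:=\Phi(-\Lambda/\sqrt\tau)$. So a maximal disjoint family of such balls has at most $1/\beta$ members. Let $S_0$ consist of their centers and $o$.

For $x\in U$ we have $d_s(z_x,S_0)\leq4\eps$, hence $\int d_s(\cdot,S_0)\,d\nu_{x;s}\leq5\eps$. For $x\notin U$ we use $d_s(\cdot,S_0)\leq d_s(\cdot,o)$. The Cauchy--Schwarz inequality gives
\[ \int d_s(\cdot,S_0)\,d\mu_s\leq5\eps+\mu_t(\XX_t\setminus U)^{1/2}R\leq7\eps . \]
Let $S$ be the set of points in $S_0$ at distance at most $2\Lambda$ from $o$. On $B(o,\Lambda)$ we have $d_s(\cdot,S)=d_s(\cdot,S_0)$. The complement of this ball contributes at most $R^2/\Lambda=\eps$ to $\int d_s(\cdot,S)\,d\mu_s$.
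\end{proof}

\begin{Remark}
The elements of the sets $\IF^J_I(H,V,b,r)$ in \cite[Theorem~7.4]{Bam23} satisfy $\Var(\mu_t)\leq Vr^2+H|I|$ and $\VV(s,t)\leq H(t-s)$. By Lemma~\ref{Lem_packing} their time-slices are uniformly approximable away from $\sup I$. If $\sup I\in J$, then the final time-slices are uniformly approximable by \cite[Lemma~2.28]{Bam23}. So these sets are tight, and their precompactness is a special case of Theorem~\ref{Thm_F}.
\end{Remark}

Next we show that on a pointed super Ricci flow the short-time variance controls the size of the whole time-slice, with constants that do not depend on the dimension.

\begin{Proposition}\label{Prop_diam}
On a pointed, complete super Ricci flow we have, for $-T<r<r+2\tau<0$,
\[ D(r)\leq\VV(r,r+\tau)^{1/2}+\frac{2|r|}\tau\,\VV(r+\tau,r+2\tau)^{1/2}. \]
\end{Proposition}

\begin{proof}
Set $s:=r+\tau$ and $t:=r+2\tau$. For $t'>r$ consider the mutual information of $X_r$ and $X_{t'}$,
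\[ \II(t'):=\int\KL(\nu_{x,t';r}\|\mu_r)\,d\mu_{t'}(x)=\int\Ent_{\mu_{t'}}(u^y_{t'})\,d\mu_r(y), \]
where $u^y_{t'}(x):=K(x,t';y,r)/K(x_0,0;y,r)$. Note that $u^y_t=P_{s,t}u^y_s$. By Theorem~\ref{Thm_smooth}(c) and convexity of the relative entropy, $\II(s)\leq\Var(\mu_s)/4\tau<\infty$. We will bound $\II(s)-\II(t)$ from above and below.

Since $\nu_{z,t;r}=\int\nu_{x,s;r}\,d\nu_{z,t;s}(x)$, the chain rule for the relative entropy gives
\[ \II(s)=\II(t)+\iint\KL(\nu_{x,s;r}\|\nu_{z,t;r})\,d\nu_{z,t;s}(x)\,d\mu_t(z). \]
Using convexity and Theorem~\ref{Thm_smooth}(c) again, we obtain
\begin{equation}\label{eq_I_upper}
 \II(s)-\II(t)\leq\frac{\VV(s,t)}{4\tau}.
\end{equation}

Next let $f$ be as in Theorem~\ref{Thm_smooth}(b). Apply the lower bound in that assertion to $\nu_{x,t;s}$ and the upper bound to $\mu_t=\nu_{x_0,0;t}$. This gives
\begin{multline*}
 \Ent_{\mu_s}(f)-\Ent_{\mu_t}(P_{s,t}f)=\int\Ent_{\nu_{x,t;s}}(f)\,d\mu_t(x)\\
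 \geq\tau\int\frac{|\nabla P_{s,t}f|^2}{P_{s,t}f}\,d\mu_t\geq\frac\tau{|t|}\Ent_{\mu_t}(P_{s,t}f).
\end{multline*}
So $\Ent_{\mu_t}(P_{s,t}f)\leq\frac{|t|}{|s|}\Ent_{\mu_s}(f)$. By truncation, approximation in $L^1(\mu_s)$ and Fatou's lemma, this extends to all non-negative $f\in L^1(\mu_s)$. Taking $f=u^y_s$ and integrating over $y$ gives $\II(t)\leq\frac{|t|}{|s|}\II(s)$. Combined with (\ref{eq_I_upper}), this yields
\begin{equation}\label{eq_I_bound}
 \II(s)\leq\frac{|s|\,\VV(s,t)}{4\tau^2}.
\end{equation}

Lastly we use the argument of Bobkov and G\"otze \cite{BG}. Let $f$ be bounded and $1$-Lipschitz at time $r$, and let $\theta>0$. By the variational formula for the relative entropy and Theorem~\ref{Thm_smooth}(a), every probability measure $\nu$ satisfies
\[ \theta\int f\,d(\nu-\mu_r)\leq\KL(\nu\|\mu_r)+\theta^2|r| . \]
Thus $d_{W_1}(\nu,\mu_r)\leq2\sqrt{|r|\KL(\nu\|\mu_r)}$. We also have $D(r)\leq\Var(\nu)^{1/2}+2d_{W_1}(\nu,\mu_r)$. Take $\nu=\nu_{x,s;r}$ and integrate against $\mu_s$. We obtain $D(r)\leq\VV(r,s)^{1/2}+4\sqrt{|r|\,\II(s)}$, and the proposition follows from (\ref{eq_I_bound}).
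\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{Thm_pointed}]
The implication (b) $\Rightarrow$ (c) is trivial.

Assume (a). Then $\FF$ is tight by Theorem~\ref{Thm_F}. Suppose that $\XX_s$ is $(N,\eps)$-approximable by a set $S$, where $\eps\leq1$. The function $f:=d_s(\cdot,S)$ has mean at most $\eps$. Theorem~\ref{Thm_smooth}(a), applied to $\mu_s$ and truncations of $f$, gives $\|f\|_{L^4(\mu_s)}\leq C(T)$. By interpolation, $\|f\|_{L^2(\mu_s)}\leq C(T)\eps^{1/3}$. Now Lemma~\ref{Lem_chart}(a), Minkowski's inequality and weak $2$-concentration give
\[ \VV(s,s+\tau)^{1/2}\leq2\sqrt{N\tau}+4C(T)\eps^{1/3}. \]
This holds for all $s$ outside a set of measure at most $\eps$, with $N$ uniform over $\FF$. Hence $\limsup_{\tau\searrow0}\Omega(\tau)\leq\eps+16\,T\,C(T)^2\eps^{2/3}$. Letting $\eps\to0$ proves (b).

Assume (c) and let $\eps\leq1$. Choose $\tau_1\leq\eps$ with $\Omega(\tau_1)\leq\eps$. For each flow in $\FF$ we then have $\VV(t-\tau_1,t)\leq1$ outside a set of times of measure at most $\eps$. By Proposition~\ref{Prop_diam}, $D(r)\leq1+2T/\tau_1$ for all $r$ outside a set $E_1$ with $|E_1|\leq2\eps+2\tau_1\leq4\eps$. For such $r$ choose a point $o$ with $\int d_r(o,\cdot)\,d\mu_r\leq D(r)$. By weak concentration of $\mu_r=\nu_{x_0,0;r}$,
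\[ \int d_r^2(o,\cdot)\,d\mu_r\leq R^2:=(1+2T/\tau_1)^2+2T . \]
Next choose $\tau_2\leq\eps$ with $\Omega(\tau_2)\leq\eps^5/R^2$. For all $s$ outside a set of measure at most $10\eps$ we have
\[ s+\tau_2<0,\qquad s,\,s+\tau_2\notin E_1,\qquad\VV(s,s+\tau_2)\leq\eps^4/R^2 . \]
By Lemma~\ref{Lem_packing} the corresponding time-slices are $(N(R,\eps,\tau_2),8\eps)$-approximable. So $\FF$ is tight, and (a) follows from Theorem~\ref{Thm_F}.
\end{proof}

\subsection{Further examples}
We close with three examples that explain the form of the main theorems.

\begin{Example}
On the constant flow on $\IR^n$ we have $\VV(t-\tau,t)=4n\tau$. So no subsequence $\IF$-converges as $n\to\infty$. In any $d_{\IO}$-limit, for almost every $t$ and every $N$, the set $\OO_N(t)$ contains the law of $N$ independent Gaussians of variance $2|t|$, truncated to $[-N,N]$. The maximum distance between two independent copies of this vector tends to infinity in probability as $N\to\infty$. Hence $d_t=\infty$ almost everywhere with respect to $\mu_t\otimes\mu_t$. So Theorem~\ref{Thm_A} needs both the weaker distance and extended metric flows.
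\end{Example}

\begin{Example}
The constant unit spheres $S^n\subset\IR^{n+1}$ are super Ricci flows of diameter $\pi$. If $Y,Y'$ are independent with law $\nu_{x,t;t-\tau}$, then $\IE\langle Y,Y'\rangle=e^{-2n\tau}$. So $\VV(t-\tau,t)\geq2-2e^{-2n\tau}$, and no subsequence $\IF$-converges. Thus a diameter bound cannot replace (\ref{eq_criterion}).
\end{Example}

\begin{Example}
Let $a_i:(0,1)\to\{1,2\}$ equal $1$ plus the $i$-th binary digit. Set $\XX^i_t:=\{0,a_i(t)\}\subset\IR$, let $\mu^i_t$ be uniform, and set $\nu^i_{x;s}:=\mu^i_s$ for $x\in\XX^i_t$, $s<t$. These are metric flow pairs, and all time-slices are $(2,0)$-approximable. For $i\neq j$ we have $|D^i(t)-D^j(t)|=\frac12$ on a set of measure $\frac12$. Since (\ref{eq_dF}) implies $|D^1(t)-D^2(t)|\leq2r$, no subsequence $\IF$-converges. So weak concentration cannot be dropped from Theorem~\ref{Thm_B}.
\end{Example}

\end{document}
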